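\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\init}{\operatorname{in}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
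\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\operatorname{HS}}

\begin{document}
\title{Logarithmic forms and radical initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which graded Gorenstein domains have a square-free Gröbner degeneration? We prove that, in characteristic zero, the normal ones are all log Calabi--Yau with maximal boundary, and that the boundary is cut out by a square-free monomial. This follows from a structure theorem valid for every prime ideal with a radical initial ideal, in every characteristic: the top cycles of the links of the initial complex are residues of logarithmic forms, and these forms, multiplied by square-free monomials, generate the canonical module. We discuss consequences for Fano varieties, for Cox rings and for algebras with straightening laws. For example, no homogeneous presentation of the coordinate ring of a general quartic threefold has a radical initial ideal.
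\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field and $I$ a prime ideal of $S=\KK[x_1,\dots,x_n]$. A monomial order degenerates $R=S/I$ to $S/\init(I)$. When $\init(I)$ is radical, the limit is the Stanley--Reisner ring $\KK[\D]=S/I_\D$ of a simplicial complex $\D$, and $I$ is called a \emph{Herzog ideal} \cite{HTVW25}. We say that a graded algebra is \emph{Herzog} if it has a presentation by such an ideal. Any finite set of homogeneous generators of positive degree is allowed, minimal or not. The basic problem is to understand what this property says about the algebra.

The known restrictions are mostly cohomological. Conca and Varbaro proved that the local cohomology modules of $R$ and $\KK[\D]$ have the same Hilbert functions \cite{CV20}. Constantinescu, De Negri and Varbaro conjectured that, if $R$ is standard graded and $\Proj R$ is smooth, then $R$ is Cohen--Macaulay with negative $a$-invariant, and they proved this for degrevlex orders \cite{CDV20}. The conjecture was settled for curves in \cite{HTVW25}, and in characteristic zero by Ramkumar \cite{Ram26}. In positive characteristic, Herzog algebras are $F$-injective \cite{KV21} and $F$-anti-nilpotent \cite{DMV26}.

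None of these results can distinguish one smooth complex Fano variety from another. The anticanonical ring always has rational singularities, and it is $F$-pure modulo all large primes. De Stefani, Ma and Varbaro asked how far this last property is from being Herzog after a linear change of variables \cite[Question 1.2]{DMV26}. They showed that smooth cubic hypersurfaces of dimension at least two have both properties. By counting parameters, they also found hypersurfaces of each degree $\ge 5$ which have only the first, and they left the case of quartics open.

We give an obstruction of a different nature, which comes from birational geometry. Let $X$ be a normal projective variety in characteristic zero. A \emph{maximal boundary} on $X$ is an effective Weil divisor $D$ such that $K_X+D\sim0$, the pair $(X,D)$ is log canonical, and on a log resolution there are $\dim X$ divisors of discrepancy $-1$ through one point. The model example is the boundary of a toric variety. Such pairs, also said to have index one and coregularity zero \cite{Mor22}, are the ones used in mirror symmetry. For $\sigma\subset[n]$ write $x_\sigma=\prod_{i\in\sigma}x_i$.

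\begin{maintheorem}\label{main1}
Let $S$ be positively graded and $I$ a homogeneous prime ideal with $\init(I)=I_\D$ and $\dim S/I\ge1$. Assume that $R=S/I$ is Gorenstein, or just that $\omega_R\cong R(a)$. Then there is a face $\sigma\in\D$ with $\deg x_\sigma=-a$ such that the following hold.
\begin{enumerate}[\upshape (i)]
\item If $\KK$ has characteristic zero and $R$ is normal, then $\dv(x_\sigma)$ and the divisor at infinity form a maximal boundary on the projective closure of $\Spec R$.
\item If $\KK$ has characteristic $p$, then the trace of Frobenius, premultiplied by $x_\sigma^{p-1}$, is a Frobenius splitting of $R$ up to a scalar.
\end{enumerate}
\end{maintheorem}

Many classical Gorenstein rings degenerate to the join of a simplex and a sphere \cite{CHT06,BR07}, and such joins are a source of Fano varieties \cite{CI14}. In those cases a boundary is visible on the special fibre. Theorem \ref{main1} makes no assumption on $\D$, which need not be Gorenstein, nor even a pseudomanifold (Example \ref{e:paw}). Part (ii) is a partial converse to the theorem of Knutson, who obtained radical initial ideals from splittings given by $(p-1)$-st powers \cite{Knu09}. It was known that Gorenstein Herzog algebras are $F$-pure (see \cite[Remark 3.2]{DMV26}), and that standard graded $F$-pure Gorenstein rings have $F$-pure linear sections with $a$-invariant zero \cite{DN18}. The main new assertion is the maximality in part (i).

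We deduce Theorem \ref{main1} from a description of the canonical module which needs neither a grading nor any hypothesis on the singularities. A rational differential form of top degree is called \emph{logarithmic} if it has at most simple poles on every normal birational model.

\begin{maintheorem}\label{main2}
Let $I\subset S$ be a prime ideal with $\init(I)=I_\D$ and $\dim S/I\ge1$. For every face $\sigma\in\D$ and every top-dimensional cycle $c$ of $\link_\D\sigma$, there is a logarithmic form $\Omega_{\sigma,c}$ on $\Spec S/I$ whose residues at the maximal faces containing $\sigma$ are the coefficients of $c$. The forms $x_\sigma\Omega_{\sigma,c}$ generate $\omega_{S/I}$.
\end{maintheorem}

The residues are defined in Section \ref{s:canonical}, and Theorem \ref{main2} is proved in Section \ref{s:log}. In the last section we prove Theorem \ref{main1} and obtain the following, in characteristic zero.
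\begin{enumerate}[1.]
\item A Gorenstein Fano variety whose anticanonical ring is Herzog has a maximal boundary. So does a normal projective variety with free class group whose Cox ring is Herzog (Corollary \ref{c:fano}).
\item For every $N\ge4$, the coordinate ring of a general hypersurface of degree $N$ in $\PP^N$ is not Herzog. The same holds for the anticanonical rings of the general prime Fano threefolds of degree at most $8$. In particular, these rings are not graded algebras with straightening laws on any poset (Corollary \ref{c:general}).
\item In Theorem \ref{main1}\,(i), the top homology of $\link_\D\sigma$ is spanned by one cycle with coefficients in $\{0,1,-1\}$ (Corollary \ref{c:signs}).
\end{enumerate}

The existence of a maximal boundary is only shown to be necessary. It is also sufficient for del Pezzo surfaces of degree one, where both outcomes occur (Example \ref{e:dp}), but we do not prove a converse in general.

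\section{Canonical modules and residues}\label{s:canonical}

Throughout, $I\subset S$ is a prime ideal with $\init(I)=I_\D$, the ring $R=S/I$ has dimension $d\ge1$, and $F$ is its fraction field. A \emph{model} of $F$ is a normal variety with function field $F$.

We use some standard facts from duality theory \cite{Har66}. Let $B$ be a reduced equidimensional quotient, of codimension $e$, of a polynomial ring $P$ over $\KK$. Its canonical module $\omega_B=\Ext^e_P(B,\Omega^{\dim P}_{P/\KK})$ is torsion-free and satisfies $(S_2)$. Over the smooth locus, adjunction identifies it with the module of top differential forms. So we regard $\omega_B$ as a module of rational forms. Adjunction has a relative version for flat families, which commutes with base change. In characteristic $p$, the trace of Frobenius on $\omega_B$ is the Cartier operator on the smooth locus \cite[Section 1.3]{BK05}. Hence $\omega_B$ is stable under the Cartier operator.

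We also need the following result; see \cite[Theorem 2.3]{CDV20} for this formulation.

\begin{theorem}[\cite{CV20}]\label{t:CV}
Let $J$ be a homogeneous ideal of a positively graded polynomial ring $P$ over $\KK$. If $\init(J)$ is radical, then the local cohomology modules of $P/J$ and $P/\init(J)$ at the homogeneous maximal ideal have the same Hilbert series. Equivalently, $\Ext^i_P(P/J,P)$ and $\Ext^i_P(P/\init(J),P)$ have the same Hilbert series for all $i$.
\end{theorem}

Fix a weight $w\in\ZZ_{>0}^n$ which selects the leading terms of the reduced Gröbner basis of $I$. Write $w(\sigma)=\sum_{i\in\sigma}w_i$. We may assume that
\begin{equation}\label{eq:generic}
\text{for all $\sigma\subset[n]$, the only monomial of weight $w(\sigma)$ is $x_\sigma$.}
\end{equation}
Indeed, the positive real weights selecting the leading terms form a nonempty open cone. As $w$ varies in a small ball of this cone, only finitely many monomials have weight at most $w([n])$. So it is enough to pick a rational point of the ball outside finitely many hyperplanes, and to clear denominators.

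The total space of the Gröbner degeneration is the spectrum of
\[
A=\KK[t,X_1,\dots,X_n]\subset R[t],\qquad X_i=t^{w_i}x_i.
\]
We grade $A$ by the degree in $t$, which we call the \emph{weight}. We have $A[t^{-1}]=R[t^{\pm1}]$ and $A/tA=\KK[\D]$, where the variables of $\KK[\D]$ are now called $X_i$. Since $A$ is a domain, all maximal faces of $\D$ have $d$ elements. For a maximal face $\Phi=\{i_1<\dots<i_d\}$ set
\[
\theta_\Phi=\frac{dX_{i_1}}{X_{i_1}}\wedge\dots\wedge\frac{dX_{i_d}}{X_{i_d}}.
\]

Let us recall the description of $\omega_{\KK[\D]}$ due to Hochster and Gräbe \cite{Gra84}, in the language of forms. For $\sigma\in\D$, let $Z_\sigma$ be the space of chains $c=\sum c_\Phi\Phi$, where $\Phi$ runs over the maximal faces containing $\sigma$ and $c_\Phi\in\KK$, such that no face containing $\sigma$ occurs in the boundary $\partial c$. Thus
\[
Z_\sigma\cong\widetilde H_{d-1-|\sigma|}(\link_\D\sigma;\KK).
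\]
At a singular point of codimension one, $\Spec\KK[\D]$ is the product of a torus and a union of coordinate axes. By $(S_2)$, an element of $\omega_{\KK[\D]}$ is therefore a collection of forms, one on each component, with at most simple poles along the coordinate hyperplanes and no other poles, whose residues add up to zero along each such hyperplane. It follows that $\omega_{\KK[\D]}$ is $\NN^n$-graded. Its component of degree $u$ is zero unless the support $\sigma$ of $u$ is a face, and in that case
\begin{equation}\label{eq:graebe}
(\omega_{\KK[\D]})_u=\{(c_\Phi X^u\theta_\Phi)_{\Phi\supset\sigma}\ :\ c\in Z_\sigma\}.
\end{equation}
In particular, $\omega_{\KK[\D]}$ is generated in square-free degrees.

Write $A=P/J$, where $P$ is the polynomial ring in $t,X_1,\dots,X_n$, and let
\[
W=\Ext^{n-d}_P\bigl(A,\Omega^n_{P/\KK[t]}\bigr)\subset\Omega^d_{F(t)/\KK(t)}=F(t)\otimes_F\Omega^d_{F/\KK}
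\]
be the relative canonical module. It is a finitely generated graded $A$-module, and
\[
W[t^{-1}]=\omega_R[t^{\pm1}],\qquad W_m\subset t^m\omega_R,\qquad \omega_A=W\wedge dt.
\]

\begin{lemma}\label{l:basechange}
The base change map $W/tW\to\omega_{\KK[\D]}$ is an isomorphism.
\end{lemma}

\begin{proof}
Set $E^i=\Ext^i_P(A,P)$, $T^i=0:_{E^i}t$ and $E_0^i=\Ext^i_{P/tP}(\KK[\D],P/tP)$. Since $t$ is regular on $A$ and on $P$, there are exact sequences
\[
0\longrightarrow E^i/tE^i\longrightarrow E_0^i\longrightarrow T^{i+1}(-1)\longrightarrow0.
\]
In terms of Hilbert series in a variable $z$, they give
\[
\HS(E_0^i)=(1-z)\HS(E^i)+z\HS(T^i)+z\HS(T^{i+1}).
\]
For a weighted degrevlex order with $t$ smallest we have $\init(J)=I_\D P$. So Theorem \ref{t:CV} yields $\HS(E_0^i)=(1-z)\HS(E^i)$, and all the $T^i$ vanish.
\end{proof}

\begin{definition}
For $\sigma\in\D$ set
\[
V_\sigma=\{\Omega\in\Omega^d_{F/\KK}\ :\ X_\sigma\Omega\in W\}.
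\]
Multiplication by $X_\sigma$ identifies $V_\sigma$ with the finite dimensional space $W_{w(\sigma)}$. By \eqref{eq:generic} and \eqref{eq:graebe}, the part of weight $w(\sigma)$ of $\omega_{\KK[\D]}$ is identified with $Z_\sigma$. So, by Lemma \ref{l:basechange}, reduction modulo $t$ defines a surjective linear map
\[
\rho_\sigma:V_\sigma\longrightarrow Z_\sigma.
\]
We call the coefficient $\rho_\sigma(\Omega)_\Phi$ the \emph{residue} of $\Omega$ at $\Phi$.
\end{definition}

The residue has a simple local description. Let $\OO_\Phi$ be the localisation of $A$ at the prime ideal $(t,X_i:i\notin\Phi)$. At this prime $A$ is étale over $\KK[t,X_i:i\in\Phi]$, because it is flat over $\KK[t]$ and the two special fibres are locally isomorphic. So $\OO_\Phi$ is a discrete valuation ring with uniformiser $t$ and residue field $\KK(X_i:i\in\Phi)$, and $W\otimes_A\OO_\Phi=\OO_\Phi\theta_\Phi$. If $\Omega\in V_\sigma$ and $\Phi\supset\sigma$, then $X_\sigma$ is a unit of $\OO_\Phi$, and
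\begin{equation}\label{eq:local}
\Omega=\bigl(\rho_\sigma(\Omega)_\Phi+th\bigr)\theta_\Phi\qquad\text{for some }h\in\OO_\Phi.
\end{equation}

\section{Logarithmic forms}\label{s:log}

\begin{definition}
A form $\Omega\in\Omega^d_{F/\KK}$ is \emph{logarithmic} if it has a pole of order at most one along every prime divisor of every model of $F$. We write $V_\sigma^{\log}$ for the subspace of logarithmic forms in $V_\sigma$.
\end{definition}

\begin{remark}\label{r:snc}
Let $Y$ be a smooth projective model and $E\subset Y$ a reduced simple normal crossing divisor. Then every section of $\omega_Y(E)$ is logarithmic. Indeed, the rational map from another model to $Y$ is defined at the generic point of each prime divisor, and a form $\bigwedge_j dz_j/z_j$ with $z_j\in F^*$ has at most a simple pole there.
\end{remark}

The following is the precise form of Theorem \ref{main2}. Its proof uses the fact that the Cartier operator lowers pole orders, which also underlies the theorem of Hara and Watanabe that $F$-pure singularities are log canonical \cite{HW02}.

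\begin{theorem}\label{t:log}
For every $\sigma\in\D$ we have $\rho_\sigma(V_\sigma^{\log})=Z_\sigma$. Moreover, choose for each $\sigma$ some forms $\Omega_{\sigma,j}\in V_\sigma^{\log}$ whose images span $Z_\sigma$. Then the forms $x_\sigma\Omega_{\sigma,j}$ generate $\omega_R$.
\end{theorem}

\begin{proof}
The second assertion follows from the first. The elements $X_\sigma\Omega_{\sigma,j}$ generate $W/tW$ by \eqref{eq:graebe}, so they generate $W$ by the graded Nakayama lemma. It remains to invert $t$ and take the part of weight zero.

\smallskip
\noindent\emph{Positive characteristic.}
Let $C$ denote the Cartier operator on top forms, both of $F$ and of $F(t)$. It is additive and satisfies $C(g^p\xi)=gC(\xi)$. If $z$ is a separating transcendence basis, it sends $z^u\bigwedge dz_j/z_j$ to $z^{u/p}\bigwedge dz_j/z_j$ when $p$ divides $u$, and to zero otherwise. In particular,
\[
C\Bigl(\Omega\wedge\frac{dt}t\Bigr)=C(\Omega)\wedge\frac{dt}t\qquad\text{for all }\Omega\in\Omega^d_{F/\KK}.
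\]
Let $\Omega\in V_\sigma$. Then $X_\sigma\Omega\wedge dt\in\omega_A$, and hence
\[
X_\sigma C(\Omega)\wedge dt=C\Bigl((tX_\sigma)^p\,\Omega\wedge\frac{dt}t\Bigr)=C\bigl((tX_\sigma)^{p-1}X_\sigma\Omega\wedge dt\bigr)\in\omega_A.
\]
So $C(V_\sigma)\subset V_\sigma$.

Next let $\Phi\supset\sigma$ be a maximal face and $c=\rho_\sigma(\Omega)_\Phi$. By \eqref{eq:local},
\[
\Omega\wedge\frac{dt}t=c\,\theta_\Phi\wedge\frac{dt}t+h\,\theta_\Phi\wedge dt,\qquad h\in\OO_\Phi.
\]
The operator $C$ fixes $\theta_\Phi\wedge dt/t$. It also preserves $\OO_\Phi\theta_\Phi\wedge dt$, which is a localisation of $\omega_A$. Therefore
\begin{equation}\label{eq:cartier}
\rho_\sigma(C\Omega)_\Phi=\rho_\sigma(\Omega)_\Phi^{1/p}.
\end{equation}
The space $Z_\sigma$ is defined by linear equations over the prime field, so taking $p$-th roots of the coefficients is a bijection of $Z_\sigma$. It follows that $\rho_\sigma(C^eV_\sigma)=Z_\sigma$ for all $e$.

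The $C^eV_\sigma$ form a descending chain of finite dimensional vector spaces. It stabilises at a subspace $V'$ with $C(V')=V'$ and $\rho_\sigma(V')=Z_\sigma$. We claim that $V'\subset V_\sigma^{\log}$. Take a prime divisor on a model of $F$, with local equation $z$ at its generic point. Let $m\ge0$ be the least integer such that all the forms in $z^mV'$ are regular at that point. For $\Omega\in V'$, the form
\[
z^{\lceil m/p\rceil}C(\Omega)=C\bigl(z^{p\lceil m/p\rceil}\Omega\bigr)
\]
is regular there. As $C(V')=V'$, we get $m\le\lceil m/p\rceil$, that is, $m\le1$.

\smallskip
\noindent\emph{Characteristic zero.}
Choose a smooth projective model $Y$, a reduced simple normal crossing divisor $E$ and an integer $N\ge1$ such that $V_\sigma\subset H^0(Y,\omega_Y(NE))$. By Remark \ref{r:snc}, $V_\sigma^{\log}$ is the kernel of
\[
\pi:V_\sigma\longrightarrow H^0\bigl(Y,\omega_Y(NE)/\omega_Y(E)\bigr).
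\]
So we have to prove that
\begin{equation}\label{eq:rank}
\rank(\pi,\rho_\sigma)-\rank\pi=\dim Z_\sigma.
\end{equation}

Choose a finitely generated subring $B\subset\KK$ over which the following are defined: the reduced Gröbner basis of $I$, the pair $(Y,E)$, an isomorphism between dense open subsets of $Y$ and $\Spec R$, and a basis of $V_\sigma$. After inverting one nonzero element of $B$, the following hold for every homomorphism from $B$ to an algebraically closed field $k$.
\begin{enumerate}[(a)]
\item The ring $R_k$ is a domain, its ideal has initial ideal $I_\D$, the variety $Y_k$ is a smooth model of its fraction field, and $E_k$ is reduced.
\item The formation of $W$ commutes with base change to $k$, and the chosen basis reduces to a basis of the space $V_\sigma$ attached to $R_k$. For this, apply generic freeness to all the graded modules $\Ext^i_{P_B}(A_B,P_B)$.
\item The targets of $\pi$ and $\rho_\sigma$ are free over $B$ and commute with base change. The matrices of $\pi$ and of $(\pi,\rho_\sigma)$ have the same ranks over $k$ as over $\KK$.
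\end{enumerate}
Take $k$ of positive characteristic. Over $k$, the kernel of $\pi$ contains all the logarithmic forms of $V_\sigma$, so it surjects onto $Z_\sigma$ by the first part. Thus \eqref{eq:rank} holds over $k$, and by (c) it holds over $\KK$.
\end{proof}

We now show that the residues of a logarithmic form can be seen on models of $F$, without reference to the degeneration. Fix a maximal face $\Phi$, and relabel the variables so that $\Phi=[d]$. The completion of $\OO_\Phi$ is $\KK(X_1,\dots,X_d)[[t]]$, so there is an embedding
\[
F(t)\subset\mathbb L:=\KK((X_1))\cdots((X_d))((t)).
\]
A nonzero element of $\mathbb L$ has a lowest term $\lambda X^ut^m$, found by minimising first the exponent of $t$, then that of $X_d$, and so on. Sending the element to $(u,m)\in\ZZ^{d+1}$ defines a valuation $\nu_\Phi$ with residue field $\KK$. Hence, on every projective model $Y$ of $F$, the centre of $\nu_\Phi|_F$ is a closed point. We denote it by $y_\Phi$.

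\begin{proposition}\label{p:corner}
Let $\Omega\in V_\sigma^{\log}$ have residue $c\ne0$ at $\Phi$. Let $Y$ be a projective model which is smooth at $y_\Phi$, and assume that $\dv\Omega$ has simple normal crossing support there. Then, in suitable local coordinates at $y_\Phi$,
\[
\Omega=\varepsilon\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d},
\]
where $\varepsilon$ is a unit with $\varepsilon(y_\Phi)=\pm c$. In particular, $d$ components of the polar divisor of $\Omega$ meet at $y_\Phi$.
\end{proposition}

\begin{proof}
Write $\nu=\nu_\Phi$ and $y=y_\Phi$. Choose local coordinates such that the support of $\dv\Omega$ lies in $\{z_1\cdots z_d=0\}$. Then
\[
\Omega=\varepsilon z_1^{b_1}\cdots z_d^{b_d}\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}
\]
with $\varepsilon$ a unit, and all $b_j\ge0$ because $\Omega$ is logarithmic.

The derivations $\delta_i=X_i\,\partial/\partial X_i$, for $i\in[d]$, act term by term on $\mathbb L$. Since $F(t)$ is separable algebraic over $\KK(t,X_1,\dots,X_d)$, they restrict to the $\KK(t)$-derivations of $F(t)$ dual to the forms $dX_i/X_i$. Hence $\Omega=g\theta_\Phi$ with
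\[
g=\varepsilon z_1^{b_1}\cdots z_d^{b_d}\det\bigl(\delta_i(z_j)/z_j\bigr).
\]
Let $u_{ij}$ be the exponent of $X_i$ in the lowest term of $z_j$. Then $\delta_i(z_j)/z_j$ lies in the valuation ring of $\nu$, and its class in $\KK$ is $u_{ij}$. On the other hand, by \eqref{eq:local}, $g$ is a unit of this ring with class $c$. Since $\nu(z_j)>0$ for all $j$, we conclude that
\[
b_1=\dots=b_d=0\qquad\text{and}\qquad c=\varepsilon(y)\det(u_{ij}).
\]

It remains to see that the integer $\det(u_{ij})$ is $\pm1$. It is nonzero, so the values $\nu(z_j)$ are linearly independent. Every nonzero $f\in\OO_{Y,y}$ is a finite sum of distinct monomials in the $z_j$ with unit coefficients: take the minimal generators of the ideal generated by the monomials in the power series of $f$. Thus the $\nu(z_j)$ form a basis of $\nu(F^*)$. This group contains the vectors $\nu(x_i)=(e_i,-w_i)$ for $i\in[d]$, which span a saturated subgroup of rank $d$ of $\ZZ^{d+1}$. So these vectors form another basis of $\nu(F^*)$, and $(u_{ij})$ is the matrix relating the two bases.
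\end{proof}

\section{Gorenstein rings}\label{s:gor}

From now on $S$ is positively graded, $I$ is homogeneous, and $\omega_R\cong R(a)$. We fix a generator $\eta$ of $\omega_R$, of degree $-a$. We extend the grading of $R$ to $A$ and $W$ by giving $t$ degree zero; it should not be confused with the weight.

\subsection{The boundary}

\begin{proposition}\label{p:face}
There is exactly one face $\sigma\in\D$ with $\deg x_\sigma=-a$ and $Z_\sigma\ne0$. For this face, $\Omega=\eta/x_\sigma$ belongs to $V_\sigma^{\log}$, and $\rho_\sigma(\Omega)$ is a basis of $Z_\sigma$.
\end{proposition}

\begin{proof}
By Theorem \ref{t:CV}, the lowest nonzero graded piece of $\omega_{\KK[\D]}$ has degree $-a$ and dimension one. By \eqref{eq:graebe}, it consists of a single multidegree, and this multidegree is square-free. This gives $\sigma$, and shows that $\dim Z_\sigma=1$.

The grading defines an action of $\KK^*$ on $F$ by automorphisms. This action preserves $V_\sigma$ and the property of being logarithmic, so $V_\sigma^{\log}$ is a graded vector space. Reduction modulo $t$ preserves degrees, so $\rho_\sigma$ kills the components of nonzero degree. By Theorem \ref{t:log}, there is then a form $\Omega'\in V_\sigma^{\log}$ of degree zero with $\rho_\sigma(\Omega')\ne0$. Now $x_\sigma\Omega'\in(\omega_R)_{-a}=\KK\eta$, so $\Omega'$ is a nonzero multiple of $\Omega$.
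\end{proof}

We keep this notation for $\sigma$ and $\Omega$. By the \emph{projective closure} of $\Spec R$ we mean $\overline X=\Proj R[x_0]$, with $\deg x_0=1$.

\begin{remark}\label{r:dictionary}
Let $X$ be a normal projective variety in characteristic zero, and $\xi$ a nonzero rational top form such that $D=-\dv\xi$ is effective. Then $K_X+D\sim0$, and the discrepancy of a divisor over $X$ with respect to $(X,D)$ is the order of $\xi$ along it. So $(X,D)$ is log canonical exactly when $\xi$ is logarithmic. In that case, $D$ is a maximal boundary exactly when $\dim X$ polar components of $\xi$ meet on a log resolution. This does not depend on the resolution \cite{dFKX17}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) As $\eta$ generates $\omega_R$, the divisor of $\Omega$ on $\Spec R$ is $-\dv(x_\sigma)$. Write $F=F_0(s)$, where $F_0$ is the subfield of elements of degree zero and $s\in F$ is homogeneous of least positive degree. The divisor at infinity of $\overline X$ corresponds to the place $s=\infty$. Since $\Omega$ has degree zero, it equals $\Omega_0\wedge ds/s$ for a top form $\Omega_0$ of $F_0$, so it has a simple pole there. Hence $-\dv\Omega$ is the divisor in the statement. It is a maximal boundary by Propositions \ref{p:face} and \ref{p:corner} and Remark \ref{r:dictionary}.

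(ii) The form $C(\Omega)$ lies in $V_\sigma$ and has degree zero, so it is a multiple of $\Omega$. It is nonzero by \eqref{eq:cartier}. After rescaling $\eta$, we may assume that $C(\Omega)=\Omega$. Under the identification $\omega_R=R\eta$, the map in the statement is
\[
\varphi:R\longrightarrow R,\qquad \varphi(r)=\frac{C(r\,x_\sigma^{p-1}\eta)}{\eta}=\frac{C(r\,\Omega)}{\Omega}.
\]
It is additive, and it satisfies $\varphi(q^pr)=q\varphi(r)$ and $\varphi(1)=1$.
\end{proof}

\begin{example}\label{e:paw}
Let $I=(x_1x_2-x_2x_4-x_3^2,\ x_1x_3-x_4^2)$, the ideal of an irreducible nodal quartic curve in $\PP^3$. For the lexicographic order with $x_1>\dots>x_4$ we have
\[
\init(I)=(x_1x_2,\ x_1x_3,\ x_2x_3x_4).
\]
So $\D$ is the boundary of the triangle $\{2,3,4\}$ together with the edge $\{1,4\}$. Three edges meet at the vertex $4$, and $\KK[\D]$ is not Gorenstein. Here $\sigma=\emptyset$, and $\Omega$ has nonzero residue exactly at the edges of the triangle.
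\end{example}

\subsection{Fano varieties and Cox rings}

In the rest of the paper $\KK$ has characteristic zero. A Cox ring is called Herzog if it has a presentation by a Herzog ideal in which the generators are homogeneous for the grading by the class group.

\begin{corollary}\label{c:fano}
Let $X$ be a normal projective variety of positive dimension, and let $R$ be one of the following rings.
\begin{enumerate}[\upshape (i)]
\item The ring $\bigoplus_{m\ge0}H^0(X,mL)$, where $L$ is an ample Cartier divisor and $K_X\sim aL$ for some $a\in\ZZ$.
\item The Cox ring of $X$, assuming that the class group is free of finite rank.
\end{enumerate}
If $R$ is Herzog, then $X$ has a maximal boundary.
\end{corollary}

\begin{proof}
In both cases $R$ is a normal domain, graded by a lattice $\ZZ^r$, and this grading refines a positive one. The module $\omega_R$ is free, with a $\ZZ^r$-homogeneous generator. In case (i) this is because $\omega_R=\bigoplus_mH^0(X,K_X+mL)$. In case (ii) it is because $R$ is factorial. Moreover, an open subset of $\Spec R$ is a Zariski locally trivial principal $(\KK^*)^r$-bundle over the smooth locus of $X$. For these properties of Cox rings see \cite[Sections 1.4--1.6]{ADHL15}.

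Write $F=\KK(X)(s_1,\dots,s_r)$, where the $s_i$ are homogeneous and their degrees form a basis of $\ZZ^r$. The form $\Omega=\eta/x_\sigma$ is homogeneous, so
\[
\Omega=s^u\,\xi\wedge\frac{ds_1}{s_1}\wedge\dots\wedge\frac{ds_r}{s_r}
\]
for some $u\in\ZZ^r$ and some rational top form $\xi$ on $X$. Let $Y\to X$ be a projective resolution on which $\dv\xi$ has simple normal crossing support, and consider the model $Y\times(\PP^1)^r$ of $F$.

Since $\Omega$ has at most simple poles along $s_i=0$ and $s_i=\infty$, we get $u=0$. Likewise $\xi$ has at most simple poles on $Y$, so it is logarithmic by Remark \ref{r:snc}. By Proposition \ref{p:corner}, there is a point on $\dim X+r$ polar components of $\Omega$. At most $r$ of them come from $(\PP^1)^r$, so $\dim X$ polar components of $\xi$ meet on $Y$.

Finally, the expression for $\Omega$ does not change if we multiply the $s_i$ by nonzero elements of $\KK(X)$. So, locally on the smooth locus of $X$, we may take the $s_i$ to be fibre coordinates of the principal bundle. As $\Omega$ has no zeros on $\Spec R$, it follows that $-\dv\xi$ is effective. We conclude by Remark \ref{r:dictionary}.
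\end{proof}

A graded algebra with straightening laws is Herzog: for its distinguished generators, and a degrevlex order compatible with the poset, the initial ideal is generated by the products of incomparable pairs. So Theorem \ref{main1} applies to all Gorenstein graded domains with straightening laws, and $\sigma$ is then a chain of the poset.

\begin{corollary}\label{c:general}
Let $\KK=\mathbb C$, and let $X$ be a general member of one of the following families.
\begin{enumerate}[\upshape (i)]
\item Sextic double solids, quartic threefolds, intersections of a quadric and a cubic in $\PP^5$, or intersections of three quadrics in $\PP^6$.
\item Hypersurfaces of degree $N$ in $\PP^N$, for $N\ge5$.
\end{enumerate}
Then the ring $\bigoplus_{m\ge0}H^0(X,-mK_X)$ is not Herzog. In particular, it is not a graded algebra with straightening laws.
\end{corollary}

\begin{proof}
By Corollary \ref{c:fano}, it is enough to know that $X$ has no maximal boundary. For the four families in (i), this was proved by Avilov, Loginov and Przyjalkowski \cite[Theorem 0.1\,(2),(3)]{ALP23}.

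In case (ii), an anticanonical divisor $D$ is a hyperplane section. It has isolated singularities, because the Gauss map of $X$ is finite. At a singular point, the quadratic part of its local equation is the second fundamental form of $X$, a quadratic form in $N-1$ variables. The forms of rank at most one have codimension $\binom{N-1}{2}>\dim X$. So, for general $X$, the rank is at least two at every point.

Each singularity of $D$ is therefore analytically of the form $z_1z_2=g(z_3,\dots,z_{N-1})$ with $g\ne0$. This is the total space of a deformation of a Du Val singularity of type $A$, so it is rational \cite{Elk78}. Being Gorenstein, $D$ is canonical. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(X,D)$ is purely log terminal. As $D$ is irreducible, it is the only divisor of discrepancy $-1$, and so it is not a maximal boundary.
\end{proof}

For quartic threefolds this gives a negative answer to the question left open before \cite[Remark 3.4]{DMV26}. For $N\ge5$, that remark excludes linear changes of the variables, whereas Corollary \ref{c:general} excludes all systems of homogeneous generators.

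\begin{example}\label{e:dp}
The anticanonical ring of a smooth del Pezzo surface $X$ of degree one is
\[
R=\KK[x,y,z,v]/\bigl(v^2-z^3-g_4(x,y)z-g_6(x,y)\bigr),
\]
where the variables have degrees $1,1,2,3$. The anticanonical divisors are the irreducible curves cut out by the linear forms in $x$ and $y$. Such a curve is a maximal boundary exactly when it is nodal.

If there is a nodal one, we may change coordinates so that the equation is congruent to $v^2-xzv-z^3$ modulo $y$. Order the monomials of each degree by preferring first a smaller exponent of $y$, and then a larger exponent of $x$. The initial ideal is then $(xzv)$. Together with Corollary \ref{c:fano}, this shows that $R$ is Herzog if and only if $X$ has a maximal boundary. This is the case for general $X$. It is not the case if $g_4=0$, since then all the singular anticanonical curves are cuspidal (compare \cite[Section 2]{ALP23}).
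\end{example}

\subsection{The distinguished cycle}

The boundary also restricts the special fibre. We use the following result of Kollár \cite[Theorem 10 and Proposition 14]{Kol16}. Let $(Y,D)$ be a connected projective divisorially log terminal pair with $D=-\dv\xi$ for a rational top form $\xi$. Then the iterated residues of $\xi$ at the zero-dimensional strata of $D$ agree up to sign.

\begin{corollary}\label{c:signs}
Assume that $R$ is normal, and let $\sigma$ be the face of Proposition \ref{p:face}. Then $\widetilde H_{d-1-|\sigma|}(\link_\D\sigma;\KK)$ is spanned by one cycle with coefficients in $\{0,1,-1\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{main1}, the pair $(\overline X,-\dv\Omega)$ is log canonical. So it has a projective crepant divisorially log terminal model $(Y,D)$, with $D=-\dv\Omega$ on $Y$ \cite[Section 1.4]{Kol13}.

Let $\Phi$ be a maximal face at which $\Omega$ has residue $c_\Phi\ne0$. By Proposition \ref{p:corner}, the centre of $\nu_\Phi$ on a log resolution of $(Y,D)$ lies on $d$ divisors of discrepancy $-1$. Its image $y_\Phi\in Y$ is therefore a log canonical centre. Hence it is a zero-dimensional stratum of $D$, and $(Y,D)$ has simple normal crossings there. By Proposition \ref{p:corner}, now applied to $Y$, the iterated residue of $\Omega$ at $y_\Phi$ is $\pm c_\Phi$. So all the nonzero coefficients of $\rho_\sigma(\Omega)$ agree up to sign, and this cycle spans $Z_\sigma$.
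\end{proof}

\end{document}
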